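\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\Hol}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\mathfrak d}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\bph}{\boldsymbol\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

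\begin{document}
\title[Cyclic $2$-isometries with subnormal Cauchy dual]{The complete list of cyclic $2$-isometries with subnormal Cauchy dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy dual subnormality problem for cyclic $2$-isometries asks for which measures $\mu$ on the unit circle the shift on the Dirichlet-type space $\mathscr D(\mu)$ has a subnormal Cauchy dual. We list all such measures. They are the measures carried by two antipodal points, the multiples of arc length, and the rotations of a two-parameter family of densities $W|\zeta-a|^2/|\zeta-b|^2$, which is cut out by the vanishing of one hypergeometric integral.
\end{abstract}

\maketitle

\section{Cauchy dual subnormality problem for cyclic $2$-isometries}

The \emph{Cauchy dual} $T'=T(T^*T)^{-1}$ of a left-invertible operator $T$ was introduced by Shimorin \cite{Sh}. Athavale showed that $T'$ is subnormal when $T$ is a completely hyperexpansive weighted shift \cite[Proposition 6]{At}, and Chavan asked whether this holds for every completely hyperexpansive operator \cite[Question 2.11]{Ch}. Most of the later work concerns \emph{$2$-isometries}, that is, operators with $I-2T^*T+T^{*2}T^2=0$. The answer is affirmative under a kernel condition and for $\Delta_T$-regular $2$-isometries (see \cite[Theorem 3.3]{ACJS} and \cite[Theorem 3.4]{BS}; see \cite{De} for commuting pairs). It is negative in general \cite{ACJS}, even for cyclic operators \cite{ACJS2}.

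Let $m$ and $dA$ be normalized arc length on the unit circle $\T$ and normalized area measure on the unit disc $\D$. For a finite positive Borel measure $\mu$ on $\T$ with Poisson integral $P_\mu$, the space $\mathscr D(\mu)$ consists of the holomorphic functions on $\D$ for which
\[
\|f\|_\mu^2=\|f\|_{H^2}^2+\int_\D|f'|^2P_\mu\,dA<\infty .
\]
Apart from a unitary summand, a cyclic $2$-isometry is the operator $\mathscr M_z$ of multiplication by $z$ on one of these spaces (see \cite[Theorem 5.1]{Ri} and \cite{Sh}). This led Chavan, Ghara and Reza \cite{CGR} to pose the problem in the following form.

\begin{problem*}[CDSP]
For which $\mu$ is the Cauchy dual $\mathscr M_z'$ of $\mathscr M_z$ on $\mathscr D(\mu)$ subnormal?
\end{problem*}

Using de Branges--Rovnyak spaces, they proved subnormality when $\mu$ is carried by two antipodal points \cite[Theorem 2.4]{CGR}. Khasnis and Sholapurkar \cite{KS} showed that it fails for $\delta_1+\delta_i$, and suggested that the antipodal examples are the only finitely supported ones. In this paper we solve CDSP for arbitrary measures.

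\section{Main Results}

For $0<a<b<1$ and $-1<\alpha<0$, consider the positive number
\begin{equation}\label{s}
s=\frac{b^2}{1-b^2}-\frac{\alpha b}{b-a}-\frac{(1+\alpha)ab}{1-ab}.
\end{equation}
We call the triple $(a,b,\alpha)$ \emph{balanced} if
\begin{equation}\label{period}
\int_a^{1/a}x^{s-1}(x-a)^{\alpha}(1-ax)^{-1-\alpha}(1-bx)\,dx=0 .
\end{equation}

\begin{theorem}\label{main}
Let $\mu$ be a finite positive Borel measure on $\T$. The Cauchy dual of $\mathscr M_z$ on $\mathscr D(\mu)$ is subnormal if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\mu=c_1\delta_\zeta+c_2\delta_{-\zeta}$ with $\zeta\in\T$ and $c_1,c_2\geqslant0$.
\item[(ii)] $\mu$ is a positive multiple of $m$.
\item[(iii)] For some balanced triple $(a,b,\alpha)$, $\mu$ is a rotation of
\[
\frac{b}{as}\,\frac{|\zeta-a|^2}{|\zeta-b|^2}\,dm(\zeta).
\]
\end{enumerate}
Moreover, for each pair $0<a<b<1$, the set of $\alpha$ for which $(a,b,\alpha)$ is balanced is finite and nonempty.
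\end{theorem}

\begin{remark}
For the measure displayed in (iii), the proof identifies $\mathscr M_z'$ with multiplication by $z$ on the closure of the polynomials in $L^2(\nu)$, where
\begin{equation}\label{nu}
d\nu=\frac{as}{b}\,|z|^{2s-2}\,\frac{|z-a|^{2\alpha}\,|1-bz|^2}{|1-az|^{2+2\alpha}}\,dA .
\end{equation}
\end{remark}

The next statement is read off from the list. Its first part confirms the suggestion of \cite{KS}.

\begin{corollary}
If $\mu$ is finitely supported, then $\mathscr M_z'$ is subnormal only if $\mu$ is carried by two antipodal points. If $d\mu/dm$ is a nonconstant trigonometric polynomial, then $\mathscr M_z'$ is not subnormal.
\end{corollary}

The paper is organized as follows. Section 3 relates subnormality to a first order equation for the representing measure of $\mathscr M_z'$. In Section 4 we prove that the Cauchy transform of $\mu$ is rational (Theorem \ref{rational}). The next two sections bound its degree when $\mu$ has a density. Section 5 constructs isotropic vectors for an indefinite extension of the $L^2$ inner product and excludes degrees above two (Proposition \ref{three}). Section 6 excludes degree two by a sum of squares identity (Proposition \ref{two}). In Section 7 we settle degree one and complete the proof of Theorem \ref{main}.

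\section{A differential equation for the representing measure}

We write $t=|z|^2$, $D=z\partial$, $z^*=1/\bar z$ and $f^\#(z)=\overline{f(z^*)}$. Let $\Hol$ be the space of functions holomorphic near $\overline\D$. The inner product and norm of $L^2(m)$ are $(\cdot,\cdot)$ and $\|\cdot\|_2$, and $f_+$ is the part of a Laurent series with nonnegative exponents. Distributions are identified with functions by means of $dA$, so that $\db(1/z)=\delta_0$ and $\partial 1_\D=-\bar z\,m$. Put
\[
H(z)=\sum_{j\geqslant0}\hat\mu(j)z^j\quad(|z|<1),\qquad c(z)=\sum_{j\geqslant1}\hat\mu(-j)z^{-j}\quad(|z|>1),
\]
and $X=1-DH$. Since $\inp{z^n}{z^k}_\mu=\delta_{nk}+\min(n,k)\hat\mu(k-n)$, the function $\G\varphi=\sum_k\inp{\varphi}{z^k}_\mu z^k$ is given by
\begin{equation}\label{G}
\G\varphi=\varphi+HD\varphi+D(c\varphi)_+,\qquad\varphi\in\Hol .
\end{equation}
We use three facts from \cite{RS}. The dilations $\varphi\mapsto\varphi(r\,\cdot)$, $0<r<1$, are uniformly bounded on $\mathscr D(\mu)$. We have $\|z\varphi\|_\mu^2-\|\varphi\|_\mu^2=\int|\varphi|^2d\mu$. If $y$ is an atom of $\mu$, then $(\varphi-\varphi(y))/(z-y)\in H^2$ for all $\varphi\in\mathscr D(\mu)$.

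\begin{lemma}\label{model}
If $\mathscr M_z'$ is subnormal, then there is a probability measure $\nu$ on $\overline\D$ such that $H(r\,\cdot)$ converges in $L^2(\nu)$ as $r\to1$ and, with the limit still denoted by $H$,
\begin{equation}\label{basic}
\int(\G\varphi)\,\bar g\,d\nu=(\varphi,g),\qquad\varphi,g\in\Hol .
\end{equation}
Conversely, if $H\in\Hol$ and \eqref{basic} holds for a positive measure $\nu$ carried by $\D$, then $\mathscr M_z'$ is subnormal.
\end{lemma}

\begin{proof}
Let $e_n\in\mathscr D(\mu)$ represent the $n$th Taylor coefficient. These vectors span a dense subspace and $\G e_n=z^n$. As $\mathscr M_z'^*$ is the backward shift, $\mathscr M_z'e_n=e_{n+1}$ (see \cite[Section 3]{CGR}). If the cyclic contraction $\mathscr M_z'$ is subnormal, there are a measure $\nu$ on $\overline\D$ and an isometry $J:\mathscr D(\mu)\to L^2(\nu)$ with $Je_n=z^n$. Then $\int J\varphi\,\bar g\,d\nu=(\varphi,g)$. The adjoints of the dilations send $e_n$ to $r^ne_n$, so they tend strongly to $I$. Therefore $(\G\varphi)(r\,\cdot)\to J\varphi$ in $L^2(\nu)$. Taking $\varphi=z$ gives the convergence of $H(r\,\cdot)$, and \eqref{basic} follows.

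Conversely, \eqref{basic} shows that $\G|_\Hol$ extends to an isometry $J$ of $\mathscr D(\mu)$ into $L^2(\nu)$. Since $\varphi\mapsto\G\varphi(z)$ is continuous for $z\in\D$, we get $Je_n=z^n$.
\end{proof}

Until the end of Section 6 we assume that $\mathscr M_z'$ is subnormal. Define two distributions of order one by
\[
\tau(F)=\int DF\,d\nu,\qquad\sigma(F)=\int(F+HDF)\,d\nu-\int F\,dm .
\]
Then \eqref{basic} becomes
\begin{equation}\label{basic2}
\sigma(\varphi\bar g)+\tau\big((c\varphi)_+\bar g\big)=0 .
\end{equation}
Call a domain $\Omega\supseteq\{|z|>1\}$ \emph{regular} if $c$ extends meromorphically to $\Omega$ and $\sigma(q\chi)+\tau(cq\chi)=0$ whenever $\chi\in C_c^\infty(\Omega)$ and $q$ is a polynomial with $cq$ holomorphic near $\supp\chi$. Away from the poles of $c$, this says that
\begin{equation}\label{pde}
\partial(zw\nu)=(1+Dc)\nu-m,\qquad w:=H+c .
\end{equation}
If $c$ is rational, then $\C$ is regular. Indeed, take $\varphi$ in \eqref{basic2} divisible by the denominator of $c$, and use the density of polynomials in $z,\bar z$.

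In the rest of this section, $\Omega$ is a regular domain which is either $\{|z|>\rho\}$ with $\rho<1$, or the complement of a compact polar set. Then $H=\hat\mu(0)+c^\#$ extends to $\Omega^*$, and $w=w^\#$ is meromorphic on $\Omega\cap\Omega^*$. If $w\not\equiv0$, put $N=X/w$, and let $\Omega_0$ be obtained from $\Omega\cap\Omega^*$ by removing $0$, the poles of $c$ and $H$, and the zeros of $w$. Note that $\Omega_0\cap\D$ is connected.

\begin{lemma}\label{local}
Suppose $w\not\equiv0$. On $\Omega_0$, and near the poles of $c$ in $\D\setminus\{0\}$, we have $\nu=1_\D\,\omega\,dA$. Locally $\omega=|E|^2$, where $E$ is a zero-free holomorphic solution of $D(zE)=NzE$. Near $\Omega_0\cap\T$ we have $EE^\#w=1$.
\end{lemma}

\begin{proof}
For a nonzero local solution $E_0$, equation \eqref{pde} becomes $\partial(\nu/E_0)=-m/(zwE_0)$. This remains true at the poles in question, since $zqw$ is holomorphic and nonzero there for the minimal $q$. In $\D$, therefore, $\nu/E_0$ is antiholomorphic. As $\nu\geqslant0$, it is a nonnegative multiple of $\overline{E_0}$. Since $\nu$ vanishes off $\overline\D$, near $\T$ we must have $\nu/E_0=1_\D/(wE_0)(z^*)$. So $\omega=1/w$ on $\T$, and $\omega>0$ by connectedness.
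\end{proof}

We shall use the following consequence of the Laurent expansion. If $\omega$ is integrable and $\log\omega$ is harmonic in a punctured disc about $a$, then
\begin{equation}\label{exponent}
\omega=|z-a|^{2\alpha}e^{h},\qquad\alpha>-1,\quad h\text{ harmonic at }a .
\end{equation}
In that case $(N-1)/z=\partial\log\omega$ has at most a simple pole at $a$, with residue $\alpha$.

\begin{lemma}\label{circle}
If $\Omega\supseteq\T$ and $w\not\equiv0$, then $c$ has no poles on $\T$, $\mu=w\,m$, and $w>0$ on $\T$.
\end{lemma}

\begin{proof}
Here $\mu$ is the sum of $w\,m$ and atoms at the poles of $c$ on $\T$. Being meromorphic and integrable, $w$ is bounded on $\T$. Let $T=\mathscr M_z$ and $\Delta=T^*T-I$. For $g=T^*T\varphi$, the formulas $T'g=z\varphi$ and $T'^*g=(g-g(0))/z$ give
\begin{align*}
\|T'g\|_\mu^2-\|T'^*g\|_\mu^2={}&\|\Delta\varphi\|_\mu^2+\int|\Delta\varphi|^2d\mu\\
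&+(1+\mu(\T))|g(0)|^2-2\re\overline{g(0)}\int g\,d\mu .
\end{align*}
The left side is the squared distance in $L^2(\nu)$ from $\bar zJg$ to the polynomials. By Lemma \ref{local}, $\nu$ dominates a multiple of area on some annulus, so interior estimates bound this quantity below by a positive multiple of $|g(0)|^2$. If $\varphi_n(0)\to0$ and $\Delta\varphi_n\to1$, then $g_n(0)\to1$ and $\int g_n\,d\mu\to1+\mu(\T)$, so the right side tends to $0$. Hence no such sequence exists.

By the Hahn--Banach theorem, there is $k\in\mathscr D(\mu)$ with $k(0)\ne0$ and $\int\varphi\bar k\,d\mu=0$ whenever $\varphi(0)=0$. Taking $\varphi=z^nk$ gives $|k|^2\mu=Cm$, and $C>0$ because $w\not\equiv0$. Thus $1/w$ is integrable, so $w$ has no zeros on $\T$. At an atom $y$ we would have $k(y)=0$ and $k/(z-y)\in H^2$, which is impossible since $|k|^2=C/w$ is bounded below.
\end{proof}

For $|\zeta|>1$, let $\varphi_\zeta=1/(\zeta-z)$ and
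\[
L_\zeta=\G\varphi_\zeta=\frac1{\zeta-z}+\frac{z\,(H(z)+c(\zeta))}{(\zeta-z)^2}.
\]
Let $v_\zeta$ be the convolution of $L_\zeta\nu-\varphi_\zeta m$ with $1/\bar z$. Then $\partial v_\zeta=L_\zeta\nu-\varphi_\zeta m$, and $v_\zeta=0$ off $\overline\D$ by \eqref{basic}. These two properties determine $v_\zeta$ near any point of $\T$.

\begin{lemma}\label{antipodal}
If $\Omega\supseteq\D$ and $w\equiv0$, then $\mu$ is carried by two antipodal points.
\end{lemma}

\begin{proof}
Now \eqref{pde} reads $X\nu=m$. If $\nu(\D)=0$, then $\mathscr M_z'$ is an isometry and $\mu=0$. Otherwise $X$ has a zero $a\in\D$, and $a\neq0$. In $\D$, the function $v_\zeta$ is antiholomorphic off the zeros of $X$, with principal part $\nu(\{a\})L_\zeta(a)/(\bar z-\bar a)$ at $a$. Near a generic point of $\T$, and hence throughout $\D$,
\[
v_\zeta(z)=z^*\varphi_\zeta(z^*)-z^*L_\zeta(z^*)/\overline{X(z)} .
\]
Comparing the poles at $a$ gives $L_\zeta(a^*)=CL_\zeta(a)$ for large $\zeta$, with $C$ independent of $\zeta$. Letting $\zeta\to\infty$ gives $C=1$. In this identity the coefficient of $c(\zeta)$ is
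\[
\frac{(a^*-a)(\zeta^2-aa^*)}{(\zeta-a)^2(\zeta-a^*)^2}.
\]
So $c$ is rational, and its poles on $\T$ satisfy $\zeta^2=aa^*$. Since $w\equiv0$, these poles carry $\mu$.
\end{proof}

\begin{lemma}\label{loops}
Suppose $w\not\equiv0$.
\begin{enumerate}
\item[(i)] If $w$ has a zero in $(\Omega\cap\D)\setminus\{0\}$, then $c$ is rational.
\item[(ii)] If $\C\setminus\Omega$ is polar, then $c$ extends meromorphically to $\C\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\subseteq\Omega_0\cap\overline\D$ be a piecewise smooth Jordan curve meeting $\T$ in exactly one point. Continue $E$ from that point along $\gamma$ and $\gamma^*$. In $\D$, near that point,
\[
v_\zeta(z)=\overline{E(z)}\int_{z^*}^zEL_\zeta\,d\lambda+z^*\varphi_\zeta(z^*).
\]
As $v_\zeta$ is real analytic in $\Omega_0\cap\D$, continuation around $\gamma$ gives $\int_\gamma EL_\zeta\,d\lambda=\int_{\gamma^*}EL_\zeta\,d\lambda$ for $|\zeta|>1$, $\zeta\notin\gamma^*$. This has the form $cA+B=0$, where $A$ and $B$ are holomorphic off $\gamma\cup\gamma^*$ and
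\[
A(\zeta)=\Big(\int_\gamma-\int_{\gamma^*}\Big)\frac{\lambda E(\lambda)}{(\zeta-\lambda)^2}\,d\lambda .
\]
If $A\not\equiv0$ between $\gamma$ and $\gamma^*$, then $c$ extends meromorphically to the exterior of $\gamma$. Suppose instead that $A\equiv0$ there. The jump of $A$ across either curve is $\pm2\pi i(zE)'$. Hence both $f=zE$ and $f^\#$ extend holomorphically to the interior of $\gamma$, and $ff^\#w=1$.

For (i), take a thin loop around the zero, with interior in $\Omega$. The second alternative is then impossible, so $c$ is meromorphic on the sphere.

For (ii), almost every circle $|z|=r$ and almost every radius avoid the complement of $\Omega_0$ except at $0$. Let $\gamma$ bound the union of $\{|z|<r\}$ and a thin spike reaching $\T$. In the second alternative, the integrability of $\omega=|f/z|^2$ forces $f(0)=0$. But in the identity $Df/f=Xff^\#$, the left side is then at least $1$ at the origin and the right side is $0$. So $c$ is meromorphic for $|z|>r$.
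\end{proof}

\section{Rationality of the Cauchy transform}

\begin{theorem}\label{rational}
If $\mathscr M_z'$ is subnormal, then $c$ is rational.
\end{theorem}

\begin{proof}
Suppose not, and let $\rho\in[0,1]$ be minimal such that $\{|z|>\rho\}$ is regular. If $\rho<1$, then $w\not\equiv0$, since otherwise $c=-H$ would be meromorphic on the sphere. By Lemmas \ref{circle} and \ref{loops}(i), $w$ then has no zeros in $\rho<|z|\leqslant1$. If $\rho=0$, then $N$ is meromorphic at $0$ by \eqref{exponent}, and so is $c=X/N-H$. Thus $0<\rho\leqslant1$.

Put $\bt=(\tau,\sigma)$. For entire $g$, let $\mathbf A_g$ be the convolution of $\bar g\bt$ with $1/x$, so that $\db\mathbf A_g=\bar g\bt$. By \eqref{basic2} with $\varphi=\varphi_x$, and by regularity,
\begin{equation}\label{parallel}
\mathbf A_g\cdot(qc,q)=0\quad\text{in }|x|>\rho ,
\end{equation}
where $q$ is a local denominator of $c$.

\smallskip
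\emph{Step 1: an estimate.} Let $|u|=1$ and $\rho'>\rho$, with $\rho'<1$ if $\rho<1$. For test functions $\psi$ supported in a fixed compact subset of $\{\re x\bar u<\rho'\}\cup\{|x|>1/\rho'\}$, we claim that
\begin{equation}\label{cap}
|\mathbf A_g(\psi)|\leqslant C\|\psi\|_{C^1}\sup\{|g(z)|+|g'(z)|:|z|\leqslant1,\ \re z\bar u\leqslant\rho'\}.
\end{equation}
We have $\mathbf A_g(\psi)=\bt(f\bar g)$, where $f$ is the Cauchy transform of $\psi$. Only the contribution of the cap $K=\{|z|\leqslant1,\ \re z\bar u\geqslant\rho'\}$ needs attention, and $K$ is empty if $\rho=1$. If $\rho<1$, then $f$, $E$ and $HE$ are holomorphic near $K\cup K^*$, because $E=1/(wE^\#)$ and $H/w=1-c/w$ on $K^*$.

Let $\Phi$ be the primitive of $Eg$ that vanishes at the midpoint of the chord of $K$. By Stokes' theorem, the area integrals over $K$ become integrals of $hE\overline\Phi\,dz$ over $\partial K$, where $h=Df$ or $h=f+HDf$. On the arc we have $\overline\Phi=\Phi^\#$ and $\bar g=g^\#$. Hence all integrals over the arc, including the one against $m$, can be moved to the reflection of the chord. They then involve only values of $g$ on the chord. This proves \eqref{cap}.

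\smallskip
\emph{Step 2: $c$ is not meromorphic in $|z|>r$ for any $r<\rho$.} Suppose it is, and take $r<r_1<r_2<\rho$. Let $q$ be the minimal denominator of $c$ on $|z|\geqslant r_1$. Let $\chi$ be smooth, equal to $0$ near $|z|\leqslant r_1$ and to $1$ near $|z|\geqslant r_2$. The distribution $\Theta(F)=\sigma(\chi qF)+\tau(\chi cqF)$ is supported in $|z|\leqslant\rho$. For entire $f$ and $g$, \eqref{basic2} gives
\[
\Theta(f\bar g)=\tau\big(\chi(cqf-(cqf)_+)\bar g\big)-\sigma\big((1-\chi)qf\bar g\big)-\tau\big((1-\chi)(cqf)_+\bar g\big).
\]
Take $f=z^ie^{Rz\bar u}$ and $g=z^je^{Rz\bar u}$, and let $R\to\infty$. The function $\chi(cqf-(cqf)_+)$ is the Cauchy transform of a test function supported in $|z|<r_2$, of $C^1$ norm $O(e^{Rr_2})$. So \eqref{cap} yields
\[
\Theta\big(z^i\bar z^je^{2R\re z\bar u}\big)=O\big(Re^{R(r_2+\rho')}\big).
\]
Choose $\rho'$ with $\rho_1=(r_2+\rho')/2<\rho$. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems, the image of $z^i\bar z^j\Theta$ under $z\mapsto\re z\bar u$ is supported in $(-\infty,\rho_1]$. Since $i$, $j$ and $u$ are arbitrary, $\Theta$ vanishes for $|z|>\rho_1$. This contradicts the minimality of $\rho$.

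\smallskip
\emph{Step 3: a sequence of test functions.} The Taylor coefficients of the function $e_1$ from Lemma \ref{model} are $\int z\bar z^k\,d\nu$. If $e_1$ were holomorphic in a disc of radius larger than $1/\rho$, then $\G e_1=z$ and \eqref{G} would make $H$ meromorphic in that disc, contrary to Step 2. So $l\mapsto\int\bar ze^{lz}d\nu$ has exponential type at least $\rho$. We can therefore choose $l_n$ with $R_n=|l_n|\to\infty$ and $l_n/R_n\to\bar u$ such that
\[
g_n(z)=e^{l_nz-\rho R_n}\quad\text{satisfies}\quad|\tau(z\bar g_n)|\geqslant e^{-o(R_n)} .
\]
Put $y=\rho u$ and $\Pi=\{\re x\bar u<\rho\}$.

Let $\mathcal U$ be any domain which is relatively compact in $\Pi\cup\{|x|>1/\rho\}$ and contains the circle $|x|=2/\rho$. Take a cutoff $\theta$, compactly supported in the former union and equal to $1$ on $\mathcal U$. The function
\[
\bph_n(x)=\bt\Big(\frac{(1-\theta)\bar g_n}{x-z}\Big)
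\]
is holomorphic on $\mathcal U$. It differs from $\mathbf A_{g_n}$ by an exponentially small distribution of order one. By \eqref{cap}, $|\bph_n|\leqslant e^{o(R_n)}$ locally uniformly in $\mathcal U$. Integrating $x\bph_n$ over the circle shows that $\max|\bph_n|\geqslant e^{-o(R_n)}$ there. The compactness theorem for subharmonic functions, Hartogs' lemma and the maximum principle now give
\begin{equation}\label{limit}
R_n^{-1}\log|\bph_n|\to0\quad\text{in }L^1_{\rm loc}(\mathcal U).
\end{equation}
In particular, the set where the upper limit is negative is polar (see \cite[Sections 3.2 and 3.4]{Ho}).

\smallskip
\emph{Step 4: vanishing of determinants.} For $j\geqslant4$, the functions
\[
\mathbf P_j(x)=\bt\Big(\frac{(\bar z-\bar x)^j}{x-z}\Big)
\]
are of class $C^1$ on $\C$, and $\db\mathbf P_{j+1}=-(j+1)\mathbf P_j$. Write $\wedge$ for the determinant of two vectors. We claim that $\mathbf P_i\wedge\mathbf P_j\equiv0$ for all $i,j\geqslant4$. For $|x|\geqslant\rho$ this follows from \eqref{parallel}.

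For a polynomial $G$, the $C^2$ function
\[
\mathbf B(x)=\bt\Big(\frac1{x-z}\int_{\bar z}^{\bar x}G(\xi)(\bar z-\xi)^jd\xi\Big)
\]
satisfies $\db\mathbf B=G(\bar x)\mathbf P_j$. Hence
\begin{equation}\label{wedge}
\db(\mathbf A_g\wedge\mathbf B)=\bar g\,\bt\wedge\mathbf B+G(\bar x)\,\mathbf A_g\wedge\mathbf P_j .
\end{equation}
Both $\mathbf B$ and $\mathbf P_j$ are finite sums of terms $\bar x^k\mathbf A_h$. By \eqref{parallel}, all three terms of \eqref{wedge} are supported in $|x|\leqslant\rho$.

Fix a small $\epsilon>0$. Take $\chi\in C_c^\infty(\Pi\cap\{|x|<2\})$ with $0\leqslant\chi\leqslant1$ and $\chi=1$ near $\{|x|\leqslant\rho,\ |x-y|\geqslant\epsilon/2\}$, and take $\mathcal U\supseteq\supp\chi$. Put $k=\lfloor\delta R_n\rfloor$ and $\boldsymbol\psi_n=(x-y)^k\bph_n$. For $F=\sum F_{ij}x^i\bar x^j$, let $|F|_*=\sum3^{i+j}|F_{ij}|$. If $\delta>0$ is small enough, then
\begin{equation}\label{small}
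\Big|\int\chi F\,\boldsymbol\psi_n\wedge\mathbf P_j\,dA\Big|\leqslant\epsilon^ke^{o(k)}|F|_* .
\end{equation}
To see this, note that $|(x-y)^kg_n|\leqslant\epsilon^ke^{o(k)}$ for $|x|\leqslant\rho+1/k$. Pairing \eqref{wedge} with $x^i(x-y)^k$ therefore gives the stated bound for $\mathbf A_{g_n}\wedge\mathbf P_j$ applied to $(x-y)^kF$. By \eqref{cap}, with $\rho'$ arbitrarily close to $\rho$, the part of this pairing carrying the factor $1-\chi$ obeys the same bound. In the remaining part we replace $\mathbf A_{g_n}$ by $\bph_n$. The error decays exponentially in $R_n$, and is below $\epsilon^k|F|_*$ for small $\delta$.

Suppose that $\mathbf P_i\wedge\mathbf P_j\ne0$ at a point $x_0$ with $|x_0|<\rho$. The matrix $\mathbf M(x):v\mapsto(v\wedge\mathbf P_i,v\wedge\mathbf P_j)$ is invertible at $x_0$. Fix $0<\eta<(\rho-|x_0|)/3$ such that the Hermitian part of $\mathbf M(x_0)^*\mathbf M(x)$ is positive definite for $|x-x_0|\leqslant\eta$, and let $\epsilon<\eta$. For large $n$ we have $|\boldsymbol\psi_n|\leqslant4^k$ on $\supp\chi$. Let $\mathbf p_n$ be the Taylor polynomial of $\boldsymbol\psi_n$ at $x_0$ of degree $Lk$, and consider
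\[
I_n=\re\int\chi\,\big\langle\mathbf M(x)\boldsymbol\psi_n,\mathbf M(x_0)\mathbf p_n\big\rangle_{\C^2}\,e^{-\lambda k|x-x_0|^2}dA .
\]
On $|x-x_0|<\eta$, replacing $\mathbf p_n$ by $\boldsymbol\psi_n$ costs $O(16^k2^{-Lk})$. By \eqref{limit}, the resulting integral over this disc exceeds $\eta^{2k}$ for large $n$. The rest of $I_n$ is $O(C_L^ke^{-\lambda\eta^2k})$. Choosing $L$ and then $\lambda$ large, independently of $\epsilon$, we get $I_n\geqslant\eta^{2k}/2$. On the other hand, \eqref{small} gives $I_n\leqslant(C\epsilon)^ke^{o(k)}$ with $C$ independent of $\epsilon$. For small $\epsilon$ this is a contradiction, and the claim follows.

\smallskip
\emph{Step 5: continuation of $c$.} Let $Z_1$ be the set of common zeros of the $\mathbf P_j$, $j\geqslant5$. Off $Z_1$ these vectors span a line, which depends holomorphically on $x$ because $\mathbf P_j\wedge\db\mathbf P_j=0$. For $|x|>\rho$ it is the line through $(1,-c)$.

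Let $x\in Z_1\cap\Pi\cap\mathcal U$, and let $h_n$ be the Taylor polynomial of $g_n$ at $x$ of degree four. Then $\bt((\bar g_n-\bar h_n)/(x-z))=0$, so
\[
\bph_n(x)=\bt\Big(\frac{(1-\theta)\bar h_n-\theta(\bar g_n-\bar h_n)}{x-z}\Big)
\]
is exponentially small. By Step 3, the compact set $Z=\{y\}\cup(Z_1\cap\{|x|\leqslant\rho\})$ is polar.

Thus $c$ extends meromorphically to $\C\setminus Z$, and $\mathbf P_5\cdot(qc,q)=0$ there. Applying $\db^6$ shows that $\C\setminus Z$ is regular. If $w\not\equiv0$, Lemma \ref{loops}(ii) contradicts Step 2. If $w\equiv0$, then $c=-H$ is holomorphic in $\D$, and by continuity $\C\setminus(Z\cap\T)$ is regular as well. Lemma \ref{antipodal} then shows that $c$ is rational, again a contradiction.
\end{proof}

\section{Rational densities and isotropic vectors}

By Theorem \ref{rational}, $\C$ is regular. If $w\equiv0$, then $\mu$ is as in Theorem \ref{main}(i). Otherwise $\mu=w\,m$ with $w>0$ on $\T$, and $H\in\Hol$. We assume this in Sections 5 and 6, and suppose that $c$ has degree $d\geqslant1$.

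Let $q$ be the monic denominator of $c$. By the argument principle, $w$ has $d$ zeros in $\D$. Let $p$ be the monic polynomial with these zeros. By \eqref{exponent}, $\omega$ has an exponent $s-1>-1$ at $0$ and an exponent $\alpha_j>-1$ at each zero $a_j$ of $p$. Since $N(0)=s$, we have $w(0)=1/s$, so that $p(0)q(0)\ne0$. Testing \eqref{pde} against shrinking bump functions shows that $\nu$ has no atom at $0$, and that $1+Dc(a_j)=0$ if $a_j$ is an atom.

We integrate functions which are real analytic except for poles in $z$ and $\bar z$ at $0$ and the $a_j$. If the exponent $\alpha$ at such a point is not an integer, the integral over the complement of a disc of radius $r$ about it equals a constant plus a series in the nonzero powers $r^{2\alpha+2n}$. The constant is Hadamard's finite part, and integration by parts produces no contribution from the point. At points with integer exponent, all integrals below converge and the boundary terms vanish. We write $\inp FG$ for the finite part of $\int F\bar G\,d\nu$, and $[F]=\inp FF$. This form is indefinite, but $[F]=\|F\|^2$ for $F\in L^2(\nu)$. Set
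\[
\dd F=\omega^{-1}\partial(\omega F),\qquad\psi(F)=\dd\big((1-t)F\big).
\]
Let $\V$ be the space of functions $f=P/q$ with $\deg P<d$. For $f\in\V$, write $f=f_1/z+f_2/z^2+\cdots$ at infinity, and define
\[
n_f=(1-t)Nf-f_1\bar z .
\]

\begin{lemma}\label{null}
The zeros of $p$ are simple, $-1<\alpha_j<0$ for all $j$, and $\nu$ has no atoms. For $f\in\V$ and $g,h,u\in\Hol$,
\begin{equation}\label{n1}
\inp{n_f}{g+\bar zh}=0,\qquad\inp{n_f}{\psi(u)}=f_1\overline{u(0)} .
\end{equation}
\end{lemma}

\begin{proof}
At a possible atom, give $\dd F$ the value $0$ and $Nf$ the value $-Df$. We claim that
\begin{equation}\label{Nf}
\inp{Nf}{g}=(f/w,g)-\inp{Df_+}{g},\qquad f\in\V+\Hol,\ g\in\Hol .
\end{equation}
For $f\in\Hol$ we have $Nf=\dd(zf)-Df$, and \eqref{Nf} is Stokes' theorem. Any $f\in\V$ can be written as $w\varphi-u$, with $\varphi$ a polynomial and $u=(w\varphi)_+$. Then $Nf=\G\varphi-\dd(zu)$, also at the atoms, and \eqref{Nf} follows from \eqref{basic}.

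Suppose that $f\in\V$ and $u$ vanish at the atoms. We have $(zf)_+=f_1$ and $(z^2f)_+=f_1z+f_2$. So \eqref{Nf} gives $\inp{n_f}{g}=-f_1\inp1{zg}=0$ and $\inp{n_f}{\bar zh}=0$. It also gives
\[
\inp{n_f}{\psi(u)}=\inp{zNf+f_1}{(1-t)u}=f_1\inp1u=f_1\overline{u(0)} .
\]

Call a zero of $p$ bad if it is an atom or has negative exponent. If there are fewer than $d$ distinct bad zeros, choose $f\in\V\setminus\{0\}$ vanishing at all of them. Then $n_f$ is a nonzero element of $L^2(\nu)$. Choose a polynomial $u$ such that $u(0)=0$ and $u-zf$ vanishes to second order at every $a_j$. Then $n_f-\psi(u)$ has the form $g+\bar zh$ $\nu$-a.e., so $\|n_f\|=0$, which is absurd.

Hence all zeros are simple and bad. At an atom we would have $X=-Dw$, and so $\alpha_j=X(a_j)/Dw(a_j)=-1$. Therefore there are no atoms.
\end{proof}

Let $\mathcal B$ be the space of functions $G=(1-t)h+\bar zg$ with $g\in\Hol$ and $zph\in\Hol$, and let $\res G$ be the residue of $h$ at $0$. Subtracting a suitable $\psi(u)$ removes the poles of $G$, and $\res\psi(u)=(s-1)u(0)$. Thus \eqref{n1} gives
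\begin{equation}\label{n2}
\inp{n_f}{G}=\frac{f_1\,\overline{\res G}}{s-1},\qquad G\in\mathcal B .
\end{equation}
For $s=1$, this is to be read as $\inp{n_f}G=0$ when $\res G=0$. In particular, the $n_f$ form an isotropic subspace. Note also that
\begin{equation}\label{zn}
zn_f=n_{zf-f_1}+f_1\psi(z)+f_2\bar z .
\end{equation}
Integration by parts gives
\begin{equation}\label{psi}
[\psi(g)+x\bar z]=\|zg+xz\|^2-2\re x\overline{\inp g1},\qquad x\in\C ,
\end{equation}
for $g\in\Hol$, and also for $g\in z^{-1}\Hol$ if $s>2$. Combining the last three formulas,
\begin{equation}\label{barzn}
[\bar zn_f]=[zn_f]=\|f_1z^2+f_2z\|^2 .
\end{equation}

\begin{proposition}\label{three}
We have $d\leqslant2$.
\end{proposition}

\begin{proof}
If $d\geqslant3$, then $f=1/q$ has $f_1=f_2=0$. Choose $e\in\V$ with $e(a_j)=\bar a_jf(a_j)$ for all $j$. The function $F=\bar zn_f-n_e$ is bounded and nonzero. But \eqref{n2} and \eqref{barzn} give $\|F\|^2=[\bar zn_f]-2\re\inp{n_f}{zn_e}+[n_e]=0$.
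\end{proof}

The next lemma permits double poles at the origin. It uses H\"ormander's estimate \cite[Theorem 4.2.1]{Ho}: if $\phi$ is smooth and strictly subharmonic on $\D$ and $v$ is smooth, then there is a holomorphic $h$ with
\[
\int|v-h|^2e^{-\phi}dA\leqslant\int\frac{|\db v|^2}{\partial\db\phi}\,e^{-\phi}dA .
\]
The integration by parts against $(1-t)^2$ is the one used for logarithmically subharmonic weights in \cite{HJS}.

\begin{lemma}\label{large}
If $d=2$, then $s>2$.
\end{lemma}

\begin{proof}
Suppose that $k=\lceil s\rceil-1\in\{0,1\}$. All exponents of the weight $\omega t^{-k}$ lie in $(-1,0]$. Replace each of its factors $|z-a|^{2\alpha}$ by $(|z-a|^2+\epsilon)^\alpha$. This gives weights $e^{-\phi}$, with $\phi$ strictly subharmonic, which increase to $\omega t^{-k}$ as $\epsilon\to0$. For $u\in\Hol$ and $v=u'-u\partial\phi$, integration by parts gives
\[
\int(1-t)^2\big(|v-h|^2-|u|^2\partial\db\phi\big)e^{-\phi}dA=\int\big(|(1-t)h-2\bar zu|^2-2|u|^2\big)e^{-\phi}dA .
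\]
H\"ormander's estimate for $\phi-2\log(1-t)$ makes this nonpositive for some holomorphic $h$. Let $\epsilon\to0$, using normal families and Fatou's lemma, and approximate the limit by polynomials. After dividing by $z^k$, we find for each $u\in z^{-k}\Hol$ some $h\in z^{-k}\Hol$ with
\begin{equation}\label{hor}
[(1-t)(\dd u-h)]=\|(1-t)h-2\bar zu\|^2-2\|u\|^2\leqslant1 .
\end{equation}

Let $f=z^{1-k}/q$, and choose $u_0\in\Hol$ with $u_0(0)=0$ and $u_0(a_j)=a_jf(a_j)$. For $u=z^{-k}+Ru_0$ with $R>0$,
\[
(1-t)(\dd u-h)=Rn_f+F_0+G,\qquad F_0=(1-t)\dd z^{-k},
\]
where $G\in\mathcal B$ and $z^kG\in\Hol+\bar z\Hol$. By \eqref{n2}, $\inp{n_f}G=0$. If $k=0$, then $\inp{n_f}{F_0}=1$ by \eqref{n1}. If $k=1$, then $\inp{n_f}{F_0}=2\inp{zn_f}{1/z}=2s/(s-1)$. Interior estimates for bianalytic functions give $|\inp G{F_0}|\leqslant C\|G\|$, so $[F_0+G]$ is bounded below independently of $G$. Letting $R\to\infty$ contradicts \eqref{hor}.
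\end{proof}

\section{Densities of degree two}

\begin{proposition}\label{two}
We have $d\neq2$.
\end{proposition}

\begin{proof}
Suppose $d=2$. Then $s>2$, so $z^{-2}$ is square integrable near $0$. We construct a function $F$ whose poles at $a_1,a_2$ can be cancelled by an isotropic vector, leaving a nonzero element of $L^2(\nu)$ with nonpositive square norm.

\smallskip
\emph{Step 1: notation and choice of two polynomials.} Put $\eps=1/s$ and define $Y\in\Hol$ by $Y^\#=q/p$. Then $Y(0)=1$ and $w=W/(YY^\#)$ for a constant $W>0$. We have $Y^\#(0)=sW$, and we write $Y^\#=1+\delta/z+\cdots$ at infinity. The function
\[
V=N-DY^\#/Y^\#=(1+Dc)/w+DY/Y
\]
is real on $\T$ and holomorphic at $0$, with $V(0)=s$. Let $V_j$ be its Fourier coefficients on $\T$. By \eqref{G} and \eqref{basic},
\begin{equation}\label{energy}
\|\G(Y\Phi)\|^2=\|Y\Phi\|_\mu^2=W\mathcal E(\Phi),\qquad\mathcal E(\Phi):=((D+V)\Phi,\Phi),\quad\Phi\in\Hol .
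\end{equation}
For a polynomial $P=\sum P_jz^j$, put
\[
A_P=(V\bar P)_+-s\bar P_0,\qquad\lambda_P(u)=\sum_{j=1}^2\operatorname*{Res}_{z=a_j}\frac{uY^\#P}{z}.
\]
For $P$ of degree at most one, put
\[
h(P)=\tfrac12\|A_P\|_2^2-(2s-V_0-1)|P_0|^2-(V_0+1)|P_1|^2 .
\]
For such $P$ and for $f\in\V$, the residue theorem gives
\begin{equation}\label{lambda}
\lambda_P(zf)=P_0f_1+P_1(f_2+\delta f_1),\qquad\lambda_P(1)=P_0+\delta P_1-sWP_0 .
\end{equation}

Write $h(P)=\sum h_{jk}P(a_j)\overline{P(a_k)}$. Since $h(1)-h(z)=\frac12(V_0-s+2)^2\geqslant0$, the matrix with entries $(1-a_j\bar a_k)h_{jk}$ is not negative definite. The $2\times2$ matrix with entries $(1-\bar a_ja_k)h_{jk}$ has the same trace and determinant. So we can fix polynomials $P\ne0$ and $Q$, of degree at most one, such that
\begin{equation}\label{PQ}
Q(a_j)=\bar a_jP(a_j)\quad(j=1,2),\qquad h(P)\geqslant h(Q).
\end{equation}

\smallskip
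\emph{Step 2: some inner products.} For $u\in\Hol$ and $e\in\V$, let
\[
\Psi(u)=\tfrac12\dd^2\big((1-t)^2u\big),\quad\Gamma=2\Psi(1)-2\bar z\psi(1)+2\bar z^2,\quad Z(e)=\psi(n_e)-2\bar zn_e .
\]
Let $g\in z^{-1}\Hol$ have residue $r$ at $0$. Each function $G$ in the table below is a polynomial of degree at most two in $\bar z$, with meromorphic coefficients. Let $G^\flat$ be the result of putting $\bar z=1/z$ in $z^2G$, and let $G^\downarrow=(1-t)\db G+2zG$. Direct differentiation shows that $G^\flat\in\Hol$ and $G^\downarrow\in\mathcal B$, with the following values:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
G&\Psi(u)&\Gamma&Z(e)&\bar zn_f&\psi(g)&\bar z&n_f\\\hline
G^\flat(0)&u(0)&6&3e_1&-f_1&-r&0&0\\
\res G^\downarrow/(s-1)&-2u(0)&-6&-e_1&0&\frac{s-3}{s-1}r&0&0
\end{array}
\]
Integration by parts gives
\begin{gather*}
\inp\Gamma G=2\inp1{G^\flat}=2\overline{G^\flat(0)},\qquad\inp{Z(e)}G=-\inp{n_e}{G^\downarrow},\\
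\inp{\Psi(u)}G=\tfrac12\inp{(1-t)^2u}{\db^2G}.
\end{gather*}
With \eqref{n2}, the first two formulas determine all products involving $\Gamma$ or $Z(e)$. The third shows that $\Psi(u)$ is orthogonal to $\psi(g)$, $\bar z$ and $n_f$, and that $[\Psi(u)]=\|z^2u\|^2$. Using also \eqref{Nf}, \eqref{n2} and \eqref{zn}, we obtain
\begin{align*}
\inp{\Psi(u)}{\bar zn_f}&=\inp{z^2u}{f_1z^2+f_2z}-\bar f_1u(0),\\
\inp{\bar zn_f}{\psi(g)}&=\tfrac{s-2}{s-1}f_1\bar r,\\
\inp{n_f}{\psi(g)}&=f_1\overline{\inp g1}+\tfrac s{s-1}f_2\bar r .
\end{align*}
Finally, $\bar zn_f$ is orthogonal to $\bar z$ and to every $n_e$, by \eqref{n2}.

\smallskip
\emph{Step 3: the function $F$.} Let $v_1=(sXY-1)/z$. We have $swY/z=1/z-f^0$ with $f^0\in\V$, and $v_1=\dd1-Nf^0$. So \eqref{Nf} gives $\inp{v_1}1=s(Y,z)=s\bar\delta$. Near $0$,
\begin{equation}\label{v1}
v_1Y^\#=\frac{sWN-Y^\#}{z}=sW\Big(\frac{s-1}z+V'(0)+O(z)\Big).
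\end{equation}
Consider
\[
F=\Psi(u)+k\Gamma+Z(e)+\bar zn_f+\psi(g)+x\bar z,\qquad k,x\in\C ,
\]
where, with $\hat u=u+2k$, we require
\[
\hat u(0)=-2\eps\bar P_1,\qquad e(a_j)=-\frac{\hat u(a_j)}{2a_j},\qquad g\in\eps\bar P_1v_1+\bar P_0+z\Hol .
\]
Then $r=(1-\eps)\bar P_1$ and $\overline{\inp g1}=P_0+\delta P_1$. Put
\[
U=z^2u+f_1z^2+f_2z,\qquad U_1=zg+xz,\qquad\beta=e_1+2k .
\]
We may prescribe $U\in z\Hol$, $U_1\in r+z\Hol$ and $\beta\in\C$ arbitrarily. Indeed, $U$ and $\hat u(0)$ determine $f_2$, $\hat u$ and $e$. Then $\beta$ determines $k$, $u$ and $f_1$, and $U_1$ determines $g$ and $x$. Here we use that $f_1,f_2$ are independent coordinates on $\V$.

By Step 2, \eqref{psi} and \eqref{barzn},
\begin{align*}
[F]={}&\|U\|^2+\|U_1\|^2+|e_1|^2+12|k|^2\\
&+2\re\Big\{\overline{u(0)}(2e_1-f_1)+2\bar k\big(u(0)-r-f_1+3e_1\big)\\
&\hspace{18mm}+\bar r\,\frac{(s-2)f_1-(s-3)e_1}{s-1}-x\overline{\inp g1}\Big\}.
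\end{align*}
Substituting $u(0)=-2\eps\bar P_1-2k$ and the value of $r$, we get
\begin{equation}\label{normF}
[F]=\|U\|^2+\|U_1\|^2+|\beta|^2+2\re\xi ,
\end{equation}
where $\xi=P_1(f_1-(1+\eps)\beta)-x(P_0+\delta P_1)$. Step 2 and \eqref{lambda} also give
\begin{equation}\label{nF}
\inp{n_\phi}{F}=\lambda_P(z\phi),\qquad\phi\in\V .
\end{equation}

\smallskip
\emph{Step 4: cancelling the poles.} By the choice of $e$, the function $v=\dd\hat u+2Ne$ is holomorphic at $a_1$ and $a_2$. Near $a_j$, up to bounded terms, $F$ equals
\[
(1-t)\Big\{\tfrac12(1-t)\dd v-\beta\bar z\,\dd1+\bar zNf+\dd g\Big\},
\]
and hence it equals $(1-t)\alpha_j(y_0+\bar zy_1)/(z-a_j)$, where
\[
y_0=v/2+g,\qquad y_1=-zv/2-\beta+zf .
\]
Choose $\phi\in\V$ with $a_j\phi(a_j)=y_0(a_j)+\bar a_jy_1(a_j)$. Then $F-n_\phi\in L^2(\nu)$. This function is not zero, by \eqref{nF} and the isotropy of the $n_\phi$, since $P\ne0$. By \eqref{PQ} and \eqref{nF}, $\inp{n_\phi}F$ equals $\Lambda:=\lambda_P(y_0)+\lambda_Q(y_1)$. Therefore
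\begin{equation}\label{negative}
2\re\Lambda-[F]=-\|F-n_\phi\|^2<0 .
\end{equation}

\smallskip
\emph{Step 5: computation of $\Lambda$.} With $R=P-zQ$, we have
\[
\Lambda=\lambda_P(g)+\tfrac12\lambda_R(v)-\beta\lambda_Q(1)+\lambda_Q(zf).
\]
Each of the first two terms is an integral over $\T$ minus a residue at $0$. Put $P^*=\bar P_0z+\bar P_1$. By \eqref{v1},
\[
\lambda_P(g)=(U_1,YP^*)-x(P_0+\delta P_1)-W\big\{s|P_0|^2+(s-1)|P_1|^2+V'(0)P_0\bar P_1\big\}.
\]
The only singularity of $S=(\hat u/z+2e)Y^\#$ in $\overline\D$ is a simple pole at $0$, so that $S=S_+-2W\bar P_1/z$. Moreover, $vY^\#=(D+V)S-2Y^\#De$. It follows that
\begin{align*}
\tfrac12\lambda_R(v)={}&\tfrac12(S,A_R)+e_1(R_1+\delta R_2)+2e_2R_2\\
&-W\bar P_1\big\{R_0(V_1-V'(0))+R_1(V_0-s)+R_2\bar V_1\big\}.
\end{align*}
Now write $S=\big(z^{-3}U+(2k-f_1)z^{-1}-f_2z^{-2}+2e\big)Y^\#$. This shows that $(S,A_R)=(U,z^3YA_R)$. Its Fourier coefficients of orders $-1$ and $-2$ give
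\begin{align*}
(U,z^2Y)+e_1+\beta-f_1&=-2W\bar P_1,\\
(U,zY)+\delta(e_1+\beta-f_1)+2e_2-f_2&=0 .
\end{align*}
Set
\[
M=\tfrac12zA_R+\bar Q_0-\bar P_1,\qquad\Phi=z^2M+\bar Q_1z,\qquad\eta=(V_0-s+2)Q_0+\bar V_1Q_1 .
\]
Adding the four terms of $\Lambda$, and using \eqref{lambda} and the last two relations, we find
\begin{equation}\label{Lambda}
\begin{split}
\Lambda-\xi={}&(U,Y\Phi)+(U_1,YP^*)+\beta(sWQ_0+\eps P_1)\\
&-W\big\{s|P_0|^2+(V_0+1)|P_1|^2+\bar P_1(V_1P_0-\eta)\big\}.
\end{split}
\end{equation}

\smallskip
\emph{Step 6: a sum of squares.} Since $\G\varphi(0)=\varphi(0)$, we may take
\[
U=\G(Y\Phi),\qquad U_1=\G(YP^*)-\eps\bar P_1,\qquad\bar\beta=sWQ_0+\eps P_1 .
\]
Then \eqref{energy}, \eqref{normF} and \eqref{Lambda} give
\begin{align*}
\frac{2\re\Lambda-[F]}W={}&\mathcal E(\Phi)+s^2W|Q_0|^2+\mathcal E(P^*)+2\re Q_0\bar P_1\\
&-2s|P_0|^2-2(V_0+1)|P_1|^2-2\re\bar P_1(V_1P_0-\eta).
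\end{align*}
Let $\chi=Y(M-\bar Q_0)+sW\bar Q_0$. From the definitions and \eqref{energy},
\begin{align*}
\mathcal E(P^*)&=(V_0+1)|P_0|^2+V_0|P_1|^2+2\re V_1P_0\bar P_1,\\
\mathcal E(\Phi)&=\mathcal E(M)+2\|M\|_2^2+2\re(M,\bar Q_1A_z)+(V_0+1)|Q_1|^2,\\
\|\chi\|_\mu^2/W&=\mathcal E(M)-2\re(M,\bar Q_0A_1)+(V_0-2s+s^2W)|Q_0|^2 .
\end{align*}
Also $A_Q=\bar Q_0A_1+\bar Q_1A_z$ and $2M+A_Q=zA_P+\bar\eta-2\bar P_1$, so that
\[
2\|M\|_2^2+2\re(M,A_Q)=\tfrac12\|A_P\|_2^2-\tfrac12\|A_Q\|_2^2+\tfrac12|\eta-2P_1|^2 .
\]
Substituting these four identities, we arrive at
\[
\frac{2\re\Lambda-[F]}W=\frac{\|\chi\|_\mu^2}W+\frac{|\eta|^2}2+|Q_0+P_1|^2+h(P)-h(Q).
\]
By \eqref{PQ}, this is nonnegative, which contradicts \eqref{negative}.
\end{proof}

\section{Densities of degree one and the proof of the main theorem}

Let $a,b\in(0,1)$ be distinct, let $s>0$, and let $\mu=w\,m$ with
\begin{equation}\label{w1}
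w=\frac b{as}\,\frac{(z-a)(1-az)}{(z-b)(1-bz)} .
\end{equation}
Put $\alpha=X(a)/Dw(a)$. The function $N/z=X/(zw)$ vanishes at infinity. Its poles are at most simple and lie among $0,a,1/a,1/b$. Since $X^\#=X+Dw$, the residues are $s$, $\alpha$, $-1-\alpha$ and $1$. Thus the equation $N(b)=0$ is exactly \eqref{s}, and \eqref{s} determines $\alpha$ from $a$, $b$ and $s$. The solution of $D(zE)=NzE$ with $|E|^2w=1$ on $\T$ is, up to a unimodular factor,
\[
E=(as/b)^{1/2}\,z^{s-1}(z-a)^\alpha(1-az)^{-1-\alpha}(1-bz).
\]
So $|E|^2dA$ is the measure \eqref{nu}.

\begin{proposition}\label{one}
Suppose $-1<\alpha<0$. The measure \eqref{nu} satisfies \eqref{basic} if and only if \eqref{period} holds.
\end{proposition}

\begin{proof}
If $\varphi(b)=0$, then $|E|^2\G\varphi=\partial(zw\varphi|E|^2)$, and \eqref{basic} follows from Stokes' theorem. As $\G1=1$, the remaining condition is that $\int\bar g\,d\nu=\overline{g(0)}$ for all $g\in\Hol$.

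Fix a branch of $E$ on $\C\setminus[0,\infty)$. On the slit disc put
\[
v(z)=\overline{E(z)}\int_{z^*}^zE\,d\lambda .
\]
Then $\partial v=|E|^2$ and $v=0$ on $\T$. Near $a$ we have $v=O(|z-a|^\alpha)$. Near $0$ we have $v=-1/\bar z+o(1/|z|)$, because $\overline{E(z)}E(z^*)=1/w(z^*)\to s$.

The boundary values of $v$ on the two sides of the slit are complex conjugates. Normalize $E$ to be real on the upper side of $(a,1/a)$. Then $e^{-i\pi\alpha}E$ is real on the upper sides of $(0,a)$ and $(1/a,\infty)$. Hence $v$ has no jump across $(a,1)$. Its jump at $x\in(0,a)$ is a nonzero constant times $I\sin(\pi\alpha)|E(x)|$, where $I$ is the integral in \eqref{period}. By Stokes' theorem,
\[
\int\bar g\,d\nu-\overline{g(0)}=C\,I\int_0^a\overline{g(x)}\,|E(x)|\,dx
\]
with $C\neq0$. The right side vanishes for all $g$ exactly when $I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Subnormality of $\mathscr M_z'$ is unaffected by a rotation of $\mu$ (see \cite[Proposition 7.1]{CGR}). It holds in case (i) by \cite[Theorem 2.4]{CGR}. If $\mu=m/s$, then $s|z|^{2s-2}dA$ satisfies \eqref{basic}, which gives (ii); this case is also covered by \cite{At}. Case (iii) follows from Proposition \ref{one} and Lemma \ref{model}.

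Conversely, suppose that $\mathscr M_z'$ is subnormal and (i) fails. By Theorem \ref{rational} and Lemmas \ref{circle} and \ref{antipodal}, $\mu=w\,m$ with $w$ rational and positive on $\T$. By Propositions \ref{three} and \ref{two}, $c$ has degree at most one. Degree zero gives (ii). In degree one, the relation $w(0)=1/s>0$ shows that the zero and the pole of $w$ in $\D$ lie on the same radius. After a rotation, $w$ has the form \eqref{w1}. By Lemmas \ref{local} and \ref{null}, we have $-1<\alpha<0$ and $\nu$ is given by \eqref{nu}. Proposition \ref{one} yields \eqref{period}. The factor $1-bx$ must then change sign on $(a,1/a)$, so $a<b$. This is (iii).

Finally, fix $0<a<b<1$. Equation \eqref{period} says that $1/b$ is the mean of the probability measure on $[a,1/a]$ proportional to $x^{s-1}(x-a)^\alpha(1-ax)^{-1-\alpha}dx$. This mean is a real analytic function of $\alpha\in(-1,0)$. It tends to $a$ as $\alpha\to-1$ and to $1/a$ as $\alpha\to0$. Since $a<1/b<1/a$, it takes the value $1/b$ at least once and only finitely often.
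\end{proof}

We end with a member of the family (iii) whose parameters are algebraic.

\begin{example}
Take $\alpha=-1/2$ and $s=2$, and put $y=(a+1/a)/2$. The first two moments of the arcsine law on $[a,1/a]$ are $y$ and $(3y^2-1)/2$, so \eqref{period} says that $b=2y/(3y^2-1)$. Equation \eqref{s} then reduces to $3y^4-12y^2+1=0$. Thus $y^2=2+\sqrt{11/3}$, which gives $a\approx0.2713$ and $b\approx0.3683$. The corresponding measure
\[
d\mu=\frac b{2a}\,\frac{|\zeta-a|^2}{|\zeta-b|^2}\,dm
\]
defines a cyclic $2$-isometry with subnormal Cauchy dual and defect operator of infinite rank.
\end{example}

\end{document}
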